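\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\med}{\mathrm{med}}
\newcommand{\pv}{\mathrm{p.v.}}
\newcommand{\jb}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Zakharov--Schulman systems]{Global well-posedness for non-elliptic Zakharov--Schulman systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Zakharov--Schulman system
\[
\begin{cases}
i\partial_tu+L_1u=u\varphi\quad\text{on }\R^n\times\R,\quad n\ge3,\\
L_2\varphi=L_3|u|^2,\qquad u(0)=u_0,
\end{cases}
\]
where the $L_j$ are real second order operators with constant coefficients, $L_1$ and $L_2$ are non-degenerate, and $L_2$ is not elliptic. Suppose that $L_1$ and $L_2$ have no common characteristic direction, as is the case when $L_1$ is elliptic. We prove global well-posedness and scattering for small data in $H^s(\R^n)$, $s>(n-2)/2$, with no weights. Unless $L_3$ is a multiple of $L_2$, this is exactly the range of $s$ in which the solution depends smoothly on the data. Smooth dependence fails for every $s$ if the characteristic cones of $L_1$ and $L_2$ are tangent along a direction that is not characteristic for $L_3$.
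\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the initial-value problem
\begin{equation}\label{ZS}
\begin{cases}
i\partial_tu+L_1u=u\varphi,\\
L_2\varphi=L_3|u|^2,\\
u(0)=u_0,
\end{cases}
\end{equation}
for $u:\R^n\times\R\to\mathbb C$. Here $L_j=-Q_j(D)$, $D=-i\nabla$, the $Q_j$ are real quadratic forms, and $Q_1,Q_2$ are non-degenerate. Zakharov and Schulman \cite{ZS} proposed \eqref{ZS} as a universal model for the interaction of a small high frequency wave packet with waves of acoustic type. The operator $L_2$ is elliptic when the packet is slower than sound and hyperbolic when it is faster. For $n=2$ the system contains the Davey--Stewartson equations.

If $L_2$ is elliptic, then $L_2^{-1}L_3$ is a Calder\'on--Zygmund operator and \eqref{ZS} can be treated like the cubic Schr\"odinger equation; see Ghidaglia and Saut \cite{GS1,GS2} and Oliveira, Panthee and Silva \cite{OPS}. If $L_2$ is not elliptic, the nonlinear term loses a derivative and much less is known. Linares and Ponce \cite{LP} proved local well-posedness for the Davey--Stewartson equations with small data in weighted Sobolev spaces. Kenig, Ponce and Vega \cite{KPV} obtained a local result of the same kind for \eqref{ZS}. For the planar elliptic-hyperbolic system, Hayashi and Hirata \cite{HH} and Chihara \cite{C} constructed global solutions with small, smooth and localized data. Recently Ifrim, Pineau and Tataru \cite{IPT} showed that localization is unnecessary for cubic quasilinear Schr\"odinger equations of any signature: if $n\ge3$, small data in $H^s$, $s>(n+1)/2$, give global solutions. Their nonlinearities are local and do not include \eqref{ZS}. For $n\ge3$ and non-elliptic $L_2$ we know of no earlier global well-posedness result, and of no well-posedness result in unweighted Sobolev spaces, even locally in time.

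We prove such a result here, down to the scaling exponent
\[
\sigma=\frac{n-2}{2}.
\]
One first has to say how the second equation is solved. Fix any smooth function $\kappa:\R^n\setminus\{0\}\to\mathbb C$, homogeneous of degree zero, and put
\begin{equation}\label{m}
\varphi=m(D)|u|^2,\qquad m=Q_3\Big(\pv\frac1{Q_2}+\kappa\,\delta(Q_2)\Big).
\end{equation}
The choice $\kappa=0$ gives the symmetric inverse of $L_2$. When $L_2$ is hyperbolic, the retarded and advanced inverses correspond to $\kappa=\pm i\pi$, with opposite signs on the two halves of the cone $\{Q_2=0\}$. Our geometric hypothesis is
\begin{equation}\label{H}
\{Q_1=0\}\cap\{Q_2=0\}=\{0\}.
\end{equation}
We write $S(t)=e^{itL_1}$. The main theorem is the following.

\begin{theorem}\label{t1}
Let $n\ge3$ and $s>\sigma$, and assume \eqref{H}.

(a) There is $\varepsilon>0$ such that, whenever $\|u_0\|_{H^s}<\varepsilon$, the problem \eqref{ZS}, \eqref{m} has a solution $u\in C(\R;H^s)$ with
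\[
\sup_{t\in\R}\|u(t)\|_{H^s}\le C\|u_0\|_{H^s}.
\]
It is unique in the resolution space of Section 2. The map $u_0\mapsto u$ is Lipschitz and real analytic with values in $L^\infty(\R;H^s)$.

(b) The limits $\lim_{t\to\pm\infty}S(-t)u(t)$ exist in $H^s$.

(c) Let $s'\ge s$. If $u_0\in H^{s'}$ and $\|u_0\|_{H^s}<\varepsilon(s,s')$, then $u\in C(\R;H^{s'})$ and $\sup_t\|u(t)\|_{H^{s'}}\le C\|u_0\|_{H^{s'}}$.
\end{theorem}

The exponent cannot be lowered, and \eqref{H} cannot simply be dropped. For $T>0$ and $\widehat f\in C_c^\infty(\R^n)$ consider the cubic term of the Picard series,
\[
A_T(f)=-i\int_0^TS(T-t)\big[m(D)(|S(t)f|^2)\,S(t)f\big]\,dt.
\]
As in \cite{B}, a solution map of class $C^3$ at the origin of $H^s$ would force
\begin{equation}\label{cubic}
\|A_T(f)\|_{H^s}\le C\|f\|_{H^s}^3.
\end{equation}

\begin{theorem}\label{t2}
Let $n\ge3$ and $T>0$.

(a) If $L_2$ is not elliptic and $L_3$ is not a multiple of $L_2$, then \eqref{cubic} fails for every $s\le\sigma$.

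(b) If $\nabla Q_1(\omega)$ and $\nabla Q_2(\omega)$ are parallel at some point $\omega$ with $Q_2(\omega)=0\ne Q_3(\omega)$, then \eqref{cubic} fails for every $s\in\R$.
\end{theorem}

\begin{remark}
When $L_3$ is a multiple of $L_2$, \eqref{ZS} is the cubic Schr\"odinger equation. Apart from that case, the two theorems determine all $s$ for which there is a smooth small data flow in two classes of systems with non-elliptic $L_2$. One is the class of all systems with elliptic $L_1$. The other arises for a supersonic packet in an isotropic medium, where
\[
L_1=\alpha\Delta_\perp+\beta\partial_n^2,\qquad L_2=\Delta_\perp+(1-M^2)\partial_n^2,\qquad M>1.
\]
Here \eqref{H} holds unless $L_1$ and $L_2$ are proportional, and then Theorem \ref{t2}(b) applies. We do not treat cones that cross transversally, nor large data. Theorem \ref{t2} does not exclude a merely continuous flow.
\end{remark}

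The proof of Theorem \ref{t1} is a contraction argument. Its starting point is the classical device of factoring out a simple root of a symbol, which leaves a Hilbert transform in one direction; see \cite{KPV}, Ionescu and Kenig \cite{IK}, and, for a non-elliptic symbol and an arbitrary direction, Wang \cite[Section 3]{W}. Applied to $Q_2$, it writes the kernel of $m(D)$ as a superposition of plane waves with bounded amplitudes. By \eqref{H}, two Schr\"odinger waves that excite such a plane wave cross its front at different speeds. Each plane wave is therefore controlled by a bilinear virial estimate of the type introduced by Planchon and Vega \cite{PV} and used for non-elliptic operators in \cite{IPT}.

This bounds the nonlinear term on free solutions, but two difficulties remain. First, the passage to general functions by the interpolation method of Hadac, Herr and Koch \cite{HHK} needs an estimate in a space $U^p$ with $p>2$. We get one from the curvature of the cone, through a virial estimate on curved hypersurfaces. Second, interpolation loses a logarithm of the highest frequency. This is not acceptable when a high frequency wave passes its frequency to $\varphi$ and then takes it back, because the derivative is recovered there with nothing to spare. For that interaction we prove a weighted inequality at fixed time, and we add to the resolution space a norm that measures local smoothing across cones whose vertices are distributed according to the density of a slow wave.

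Section 2 introduces the notation and the function spaces. Section 3 contains the kernel bounds and the virial estimate, and Section 4 the linear theory. The nonlinear term is estimated in Sections 5 and 6, and the theorems are proved in Sections 7 and 8. The main steps are the plane wave estimate in Lemma \ref{plane}, the $U^p$ estimate in Lemma \ref{Up}, and the exchange estimate in Lemma \ref{exchange}.

\section{Notation and resolution spaces}

Throughout, $n\ge3$ and $\jb{x}=(1+|x|^2)^{1/2}$. We work on a finite interval $[0,T]$. Until Section 8, all constants are independent of $T$. A function \emph{has frequency $\le L$} if its spatial Fourier transform is supported in $|\xi|\le L$. We put
\[
\cI F(t)=-i\int_0^tS(t-t')F(t')\,dt',\qquad
\cN(u_1,u_2,u_3)=m(D)(u_1\bar u_2)\,u_3.
\]
Fix a real radial $\psi\in C_c^\infty(\{1/2<|\eta|<2\})$ with $\sum_{\lambda\in2^{\mathbb Z}}\psi(\eta/\lambda)=1$ for $\eta\neq0$. Let $P_N=\psi(D/N)$ for $N=2,4,\dots$, and $P_1=1-\sum_{N\ge2}P_N$. A function \emph{has dyadic frequency $N$} if its Fourier support lies in the support of the symbol of $P_N$.

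We next localize $m$. A non-zero null vector of $Q_2$ belongs to a hyperbolic plane. Hence there are linear coordinates $\eta=(\eta_1,\eta'',\eta_n)\in\R\times\R^{n-2}\times\R$ in which this vector is $e_1$ and
\[
Q_2(\eta)=\eta_1\eta_n-q(\eta''),\qquad q(y)=y\cdot Ey,\qquad E=\operatorname{diag}(\pm1,\dots,\pm1).
\]
We call these coordinates, together with the dual coordinates $x=(x_1,x'',x_n)$, \emph{adapted}. Hypothesis \eqref{H} says that
\[
\gamma_0:=Q_1(e_1)\ne0.
\]
To the null vector we attach a number $c>0$, small in terms of $n$ and of $Q_1$ written in these coordinates. By compactness,
\[
\psi=\chi_0+\chi_1+\dots+\chi_{\nu_0},\qquad\chi_\nu\in C_c^\infty(\{1/2<|\eta|<2\}),
\]
where $\chi_0$ vanishes near $\{Q_2=0\}$, and each $\chi_\nu$ with $\nu\ge1$ is supported in the ball $B(e_1,c)$ of some adapted coordinate system. Let $W^\nu$ be the kernel of $(m\chi_\nu)(D)$. Then $W^0$ is a Schwartz function, and
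\begin{equation}\label{dec}
m(D)f=\sum_\nu\sum_{\lambda\in2^{\mathbb Z}}W^\nu_\lambda*f,\qquad W_\lambda^\nu(x)=\lambda^nW^\nu(\lambda x).
\end{equation}
Each $W^\nu$ is bounded by Lemma \ref{kernel}. So the series converges uniformly when $f\in L^1$ has bounded frequency, and $\cN$ is well defined on $L^2$ functions of bounded frequency.

When one index $\nu\ge1$ is under discussion, we omit it and use its adapted coordinates. There are finitely many such systems, so a change of system alters lengths and norms by bounded factors. The constants in $O(c)$ do not depend on $c$, while those in $\lesssim$ may.

Write $z=(x'',x_n)$. Let $\beta$ be a smooth cut-off function equal to $1$ on the unit ball and supported in the ball of radius $2$. Define
\begin{equation}\label{g}
g(x)=x_1-G(z),\qquad G(z)=x_n\,q(y_*)\,\beta\Big(\frac{y_*}{4c}\Big),\qquad y_*=-\frac{Ex''}{2x_n},
\end{equation}
with $G=0$ when $x_n=0$. The function $g$ is odd, Lipschitz and homogeneous of degree one, and
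\begin{equation}\label{dg}
\nabla g=e_1+O(c),\qquad|\nabla^2G(z)|\lesssim|z|^{-1}\qquad(z\ne0).
\end{equation}
For a real Lipschitz function $h$ with $|\nabla h|\le2$, and for $\mu>0$, let
\[
J_{h,\mu}(f,a)=\iint\frac{\mu}{\jb{\mu h(x-x')}^2}\,|f(x)|^2|a(x')|^2\,dx\,dx'.
\]
Since $\jb{\mu h(x+x')}\lesssim\jb{\mu x'}\jb{\mu h(x)}$, Minkowski's inequality gives
\begin{equation}\label{slow}
J_{h,\mu}(|k|*|f|,a)^{1/2}\le C\|\jb{\mu x}k\|_{L^1}\,J_{h,\mu}(f,a)^{1/2}
\end{equation}
with an absolute constant, and likewise in the second argument.

A \emph{step function} is a finite sum $u=\sum_k1_{I_k}(t)S(t)f_k$, where $f_k\in L^2$ and the $I_k$ are intervals, closed on the left, that partition $[0,T]$. We write
\[
[u]_p=\Big(\sum_k\|f_k\|_{L^2}^p\Big)^{1/p},\qquad[u]=[u]_2.
\]
Fourier multipliers act on the $f_k$, and we keep the partition when applying them. The space $U^p$ is the atomic space whose atoms are the step functions with $[u]_p\le1$. The space $V^2$ consists of the right-continuous $v:[0,T]\to L^2$ with finite norm
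\[
\|v\|_{V^2}=\sup_t\|v(t)\|_{L^2}+\sup_{t_0<\dots<t_K}\Big(\sum_k\|S(-t_k)v(t_k)-S(-t_{k-1})v(t_{k-1})\|_{L^2}^2\Big)^{1/2}.
\]
Bounded Fourier multipliers are bounded on these spaces. In particular, the atoms in a decomposition of $u$ may be taken with the same Fourier support as $u$.

For each $\nu\ge1$ fix a real $\pi_\nu\in C_c^\infty(B(e_1,3c))$ equal to $1$ on $B(e_1,2c)$, and let $\Pi_\lambda^\pm=\pi_\nu(\pm D/\lambda)$. Our local smoothing seminorm is
\[
\|u\|_X=\sup\Big(\lambda\int_0^TJ_{g,\mu}\big(\Pi^\pm_\lambda u(t),S(t)a\big)\,dt\Big)^{1/2}.
\]
The supremum is over $\nu\ge1$, both signs, $\lambda\in2^{\mathbb Z}$, $0<\mu\le c\lambda$, and all $a$ of frequency $\le c\lambda$ with $\|a\|_{L^2}=1$.

Finally, fix $s>\sigma$ and put $\delta=(s-\sigma)/2$. Define
\[
\|u\|_{Z_N}=\|u\|_{V^2}+\|u\|_X+N^{-\delta}\|u\|_{U^2},
\]
and for $s'\ge s$
\[
F^{s'}=F^{s'}_T=\Big\{u\in C([0,T];H^{s'}):\ \|u\|_{F^{s'}}^2=\sum_NN^{2s'}\|P_Nu\|_{Z_N}^2<\infty\Big\}.
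\]
We show in Lemma \ref{tri} that $\cI\cN$ extends by continuity to $F^s$. A \emph{solution} on $[0,T]$ is a function $u\in F^s$ such that
\begin{equation}\label{int}
u=S(t)u_0+\cI\cN(u,u,u).
\end{equation}
It satisfies \eqref{ZS} in the sense of distributions, $u\varphi$ being the limit of the same product formed from $\sum_{N\le N_0}P_Nu$ as $N_0\to\infty$. Negative times are treated by changing the signs of $t$, $Q_1$ and $Q_3$.

\section{Preliminary lemmas}

We first recall the properties of $U^p$ and $V^2$ that we need. They are proved in \cite[Section 2]{HHK}.

\begin{lemma}\label{UV}
Let $2<p<\infty$. Then $U^2\subset V^2\subset U^p\subset L^\infty_tL^2_x$ continuously. If $F\in L^1_tL^2_x$, then $\cI F\in U^2$ and
\begin{gather*}
\|\cI F\|_{U^2}\lesssim\sup_{\|v\|_{V^2}\le1}\Big|\iint F\bar v\,dx\,dt\Big|,\\
\|\cI F\|_{V^2}\lesssim\sup_{\|v\|_{U^2}\le1}\Big|\iint F\bar v\,dx\,dt\Big|.
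\end{gather*}
For every $H\ge1$, each $v\in V^2$ can be written as $v=v'+v''$ with
\begin{equation}\label{split}
\|v'\|_{U^2}\lesssim H\|v\|_{V^2},\qquad\|v''\|_{U^p}\lesssim e^{-H}\|v\|_{V^2}.
\end{equation}
\end{lemma}

The next lemma does not use \eqref{H}.

\begin{lemma}[Representation of the kernel]\label{kernel}
Let $W=W^\nu$ with $\nu\ge1$, and let $\omega(y)=(1,y,q(y))$ for $y\in\R^{n-2}$. Then
\begin{equation}\label{k1}
W=\int_{|y|\le2c}W_y\,dy,\qquad|W_y(x)|\lesssim\jb{x\cdot\omega(y)}^{-2},
\end{equation}
where $\widehat{W_y}$ is supported in $B(e_1,c)\cap\{\eta''=\eta_1y\}$. Moreover
\begin{gather}
\|W*f\|_{L^\infty_{x_n}L^2_{x_1,x''}}\lesssim\|f\|_{L^1_{x_n}L^2_{x_1,x''}},\label{k2}\\
|W(x)|\lesssim_M\jb{x}^{-\sigma}\jb{g(x)}^{-M}\quad\text{for every }M.\label{k3}
\end{gather}
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{kernel}}]
On $B(e_1,c)$ write $\eta=r\omega(y)+\tau e_n$. Then $Q_2(\eta)=r\tau$ and $d\eta=r^{n-2}dr\,dy\,d\tau$. So $W=\int W_y\,dy$ with
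\[
W_y(x)=\int e^{irx\cdot\omega(y)}\,b(x_n,r,y)\,dr,
\]
where
\[
b=\frac{r^{n-3}}{(2\pi)^n}\Big[\pv\!\int e^{ix_n\tau}(\chi Q_3)(r\omega(y)+\tau e_n)\frac{d\tau}\tau+(\kappa\chi Q_3)(r\omega(y))\Big].
\]
The Fourier transform of $\pv\,1/\tau$ is bounded. Hence $b$ and all its derivatives in $(r,y)$ are bounded uniformly in $x_n$. Also $b$ is supported in $|r-1|\le c$, $|y|\le2c$. Integration by parts in $r$ gives \eqref{k1}, and the Fourier support of $W_y$ can be read from the formula. The Fourier transform of $W$ in $(x_1,x'')$, at the point $(r,ry)$, is a constant times $r^{2-n}e^{irx_nq(y)}b$. It is bounded, so \eqref{k2} follows from Plancherel's theorem.

For \eqref{k3}, suppose first that $|x''|\ge8c|x_n|$. On the support of $b$,
\[
|\nabla_y(x\cdot\omega(y))|=|x''+2x_nEy|\ge|x''|/2\gtrsim|z|.
\]
Thus $\int e^{ir(x''\cdot y+x_nq(y))}b\,dy$ and all its derivatives in $r$ decay rapidly in $z$. Integrating by parts in $r$ against $e^{irx_1}$, we see that $W$ decays rapidly in $x$ in this region. This suffices, because $|g(x)|\lesssim|x|$.

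Now suppose that $|x''|<8c|x_n|$, that is, $|y_*|<4c$. Then $x\cdot\omega(y)=g(x)+x_nq(y-y_*)$, and
\[
W(x)=\int e^{irg(x)}I(r)\,dr,\qquad I(r)=\int e^{irx_nq(y-y_*)}b(x_n,r,y)\,dy.
\]
On the last exponential, $\partial_r$ acts in the same way as $(2r)^{-1}(y-y_*)\cdot\nabla_y$. After integration by parts in $y$, every derivative of $I$ is therefore an integral of the same form, with an amplitude that satisfies the same bounds as $b$. Stationary phase in $\R^{n-2}$ gives $|\partial_r^kI|\lesssim_k\jb{x_n}^{-\sigma}$. Hence $|W|\lesssim_M\jb{x_n}^{-\sigma}\jb{g}^{-M}$ for all $M$. Since $\jb{x}\lesssim\jb{x_n}\jb{g(x)}$ in this region, \eqref{k3} follows.
\end{proof}

The following is a first order version of the bilinear virial argument of \cite{PV}. It needs no convexity, so the weight may be curved.

\begin{lemma}[Bilinear local smoothing estimate]\label{virial}
There is $C_1=C_1(n,Q_1)$ with the following property. Let $u=S(t)u(0)+\cI F$ with $F\in L^1_tL^2_x$, and let $v=S(t)v(0)$. Assume that $u$ and $v$ have Fourier supports in balls of radius $r$ centered at $\xi$ and $\xi'$. Let $0<\mu\le r$, $\gamma\ge C_1r$ and $|\nabla h|\le2$. Suppose that, for a fixed sign,
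\begin{equation}\label{trans}
\pm\nabla h(x)\cdot\nabla Q_1(\xi-\xi')\ge\gamma\quad\text{for a.e. }x.
\end{equation}
Then
\begin{equation}\label{v1}
\gamma\int_0^TJ_{h,\mu}(u,v)\,dt\lesssim\big(\|u\|_{L^\infty_tL^2_x}^2+\|Fu\|_{L^1_{t,x}}\big)\|v(0)\|_{L^2}^2.
\end{equation}
If instead $u$ and $v$ are step functions with these Fourier supports, then
\begin{equation}\label{v2}
\gamma\int_0^TJ_{h,\mu}(u,v)\,dt\lesssim[u]^2[v]^2.
\end{equation}
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{virial}}]
Write $Q_1(\xi)=\xi\cdot\mathbf Q\xi$ with $\mathbf Q$ symmetric. Then
\[
\partial_t|u|^2+\operatorname{div}j_u=2\operatorname{Im}(\bar uF),\qquad
j_u=\nabla Q_1(\xi)|u|^2+2\operatorname{Re}\big(\bar u\,\mathbf Q(D-\xi)u\big),
\]
and similarly for $v$, with $\xi'$ in place of $\xi$ and no source. Differentiate
\[
\mathcal M(t)=\pm\iint\arctan(\mu h(x-x'))\,|u(x)|^2|v(x')|^2\,dx\,dx'
\]
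and integrate by parts once. With $J=J_{h,\mu}$, \eqref{trans} and the Cauchy--Schwarz inequality give
\begin{align*}
\mathcal M'\ge{}&\gamma J(u,v)-\pi\|Fu\|_{L^1_x}\|v\|_{L^2}^2\\
&-CJ(u,v)^{1/2}\big(J((D-\xi)u,v)^{1/2}+J(u,(D-\xi')v)^{1/2}\big).
\end{align*}
We have $(D-\xi)u=k*u$ with $|k(x)|\le Cr^{n+1}\jb{rx}^{-n-2}$, and likewise for $v$. By \eqref{slow} and $\mu\le r$, the second line is at least $-CrJ(u,v)$. It is absorbed by the first term if $C_1$ is large. Integration in time gives \eqref{v1}. For \eqref{v2}, apply \eqref{v1} with $F=0$ to each pair of steps and sum.
\end{proof}

\begin{lemma}[Bilinear $L^2$ estimate]\label{L2}
If $u_1,u_2$ have dyadic frequencies $N_1,N_2$, then
\[
\|1_{\{|D|\le2\lambda\}}(u_1\bar u_2)\|_{L^2_{t,x}}\lesssim\min(\lambda,N_1,N_2)^\sigma\|u_1\|_{V^2}\|u_2\|_{V^2}.
\]
If $u$ has Fourier support in a cube of side at most $1$, then $\|u\|_{L^4_{t,x}}\lesssim\|u\|_{U^4}$.
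\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{L2}}]
Tile frequency space by cubes $C$ of side $\ell$. Let $u_C=1_C(D)u$ and $\Theta u(t)=(\sum_C\|u_C(t)\|_{L^4}^2)^{1/2}$. The Strichartz estimate
\[
\|S(t)f\|_{L^4_tL^{2n/(n-1)}_x}\lesssim\|f\|_{L^2}
\]
holds for every non-degenerate $Q_1$, see \cite{GS3}. With the inequalities of Bernstein and Minkowski it gives $\|\Theta S(t)f\|_{L^4_t}\lesssim\ell^{\sigma/2}\|f\|_{L^2}$. By the atomic decomposition,
\[
\|\Theta u\|_{L^4_t}\lesssim\ell^{\sigma/2}\|u\|_{U^4},
\]
which contains the second claim. For the first, take $\ell=\min(\lambda,N_1,N_2)$. At each time the $L^2_x$ norm to be estimated is $\lesssim\Theta u_1\,\Theta u_2$. Indeed, if $\ell=\lambda$, only pairs of cubes at distance $\lesssim\ell$ contribute. Otherwise one factor has a bounded number of pieces, and the products of the pieces are almost orthogonal. We conclude by H\"older's inequality in $t$ and the embedding $V^2\subset U^4$.
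\end{proof}

\section{Linear estimates}

\begin{lemma}\label{lin1}
We have $\|u\|_X\lesssim\|u\|_{U^2}$ and $\|P_Nu\|_X\lesssim\|u\|_X$. Consequently $F^{s'}$ is a Banach space in which the functions of bounded frequency are dense, and
\[
\|S(t)f\|_{F^{s'}}\lesssim\|f\|_{H^{s'}},\qquad\sup_t\|u(t)\|_{H^{s'}}\lesssim\|u\|_{F^{s'}}.
\]
If $a\in U^2$ has frequency $\le c\lambda$ and $0<\mu\le c\lambda$, then
\begin{equation}\label{XU}
\lambda\int_0^TJ_{g,\mu}(\Pi_\lambda^\pm u,a)\,dt\le\|u\|_X^2\|a\|_{U^2}^2.
\end{equation}
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{lin1}}]
By \eqref{dg}, $\nabla g\cdot\nabla Q_1(\lambda e_1)=\lambda(2\gamma_0+O(c))$. So Lemma \ref{virial} applies to the pairs in the definition of $X$, with
\begin{equation}\label{par}
h=g,\qquad\xi=\pm\lambda e_1,\qquad\xi'=0,\qquad r=3c\lambda,\qquad\gamma=\lambda|\gamma_0|.
\end{equation}
Thus \eqref{v2} gives the first bound. The second follows from \eqref{slow}, since $\Pi^\pm_\lambda P_N\ne0$ implies $\mu\le\lambda\lesssim N$. For fixed $N$ the norm of $Z_N$ is now equivalent to that of $U^2$, and $\|u\|_{Z_N}\lesssim\|u\|_{U^2}$ uniformly in $N$. The statements about $F^{s'}$ follow. If $a$ is an atom, \eqref{XU} is obtained by summing the definition of $X$ over the steps of $a$. The general case follows because the square root of the left side is a seminorm in $a$.
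\end{proof}

The next estimate for the Duhamel integral loses no logarithm.

\begin{lemma}\label{lin2}
Fix $\nu\ge1$, $\lambda\in2^{\mathbb Z}$ and $0<\mu\le c\lambda$, and let $a\in U^2$ have frequency $\le c\lambda$. Suppose that $F\in L^1_tL^2_x$ satisfies $F=\Pi_\lambda^+F$ and
\begin{equation}\label{dual}
\|Ff\|_{L^1_{t,x}}\le\Big(\lambda\int_0^TJ_{g,\mu}(f,a)\,dt\Big)^{1/2}\quad\text{for all }f\in L^\infty_tL^2_x.
\end{equation}
Then $\|\cI F\|_{V^2}+\|\cI F\|_X\lesssim\|a\|_{U^2}$.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{lin2}}]
For $v\in U^2$, \eqref{dual} and Lemma \ref{lin1} give
\[
\Big|\iint F\bar v\Big|=\Big|\iint F\,\overline{\Pi^+_\lambda v}\Big|\le\|v\|_X\|a\|_{U^2}\lesssim\|v\|_{U^2}\|a\|_{U^2}.
\]
By Lemma \ref{UV} this proves the bound in $V^2$.

Let $u=\cI F$. Then $u=\Pi^+_\lambda u$, and $\|u\|_X<\infty$ because $u\in U^2$. Let $\Pi'$ be any of the multipliers in the definition of $X$, with any index $\nu'$ and any scale $\lambda'$, and let $k$ be its kernel. We have $\Pi'u=0$ unless $\lambda'\sim\lambda$, and in that case $\|\jb{\mu x}k\|_{L^1}\lesssim1$. Put $f=|k(-\cdot)|*|k|*|u|$. By \eqref{dual}, \eqref{slow} and \eqref{XU},
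\[
\|\Pi'F\,\Pi'u\|_{L^1_{t,x}}\le\|Ff\|_{L^1_{t,x}}\lesssim\|u\|_X\|a\|_{U^2}.
\]
Since $u(0)=0$, the mass identity bounds $\|\Pi'u\|^2_{L^\infty_tL^2_x}$ by twice the left side. Apply \eqref{v1} to $\Pi'u=\cI\Pi'F$, with the parameters \eqref{par} that belong to $\Pi'$, and take the supremum. We obtain $\|u\|_X^2\lesssim\|u\|_X\|a\|_{U^2}$.
\end{proof}

\section{Quadrilinear estimates}

For a bounded kernel $K$ let
\[
\Lambda(K)=\int_0^T\!\!\iint K(x'-x)\,(u_1\bar u_2)(t,x)\,(u_3\bar u_4)(t,x')\,dx\,dx'\,dt.
\]
In the first two lemmas $W=W^\nu$ with $\nu\ge1$. Tile frequency space by cubes of side $c$, and split each $u_j$ accordingly. Four cubes $C_1,\dots,C_4$ with centers $\xi^1,\dots,\xi^4$ contribute to $\Lambda(W)$ or $\Lambda(W_y)$ only if
\begin{equation}\label{adm}
\xi^1-\xi^2=e_1+O(c),\qquad\xi^4-\xi^3=e_1+O(c).
\end{equation}
We call such a quadruple \emph{admissible}. In each of the pairs $(C_1,C_2)$ and $(C_3,C_4)$, either cube leaves a bounded number of choices for the other. So for step functions the Cauchy--Schwarz inequality gives
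\begin{equation}\label{cubes}
\sum_{\rm admissible}\ \prod_{j=1}^4[1_{C_j}(D)u_j]\lesssim\prod_{j=1}^4[u_j].
\end{equation}
For an admissible quadruple and any vector $e=e_1+O(c)$,
\begin{equation}\label{speed}
e\cdot\nabla Q_1(\xi^1-\xi^2)=2\gamma_0+O(c),\qquad e\cdot\nabla Q_1(\xi^4-\xi^3)=2\gamma_0+O(c).
\end{equation}
On cubes we always use Lemma \ref{virial} with $r=\sqrt n\,c$ and $\mu=c$.

\begin{lemma}[Plane wave estimate]\label{plane}
(a) If one of $u_1,u_2$ has frequency $\le M$ and one of $u_3,u_4$ has frequency $\le M'$, then
\[
|\Lambda(W)|\lesssim\min(1,M)^\sigma\min(1,M')^\sigma\prod_j\|u_j\|_{U^2}.
\]
(b) Let $1\le L\le K$. If $u_1,u_2$ have frequency $\le L$ and $\widehat u_3$ vanishes for $|\xi|<K$, then
\[
|\Lambda(W)|\lesssim(L/K)^{1/8}\prod_j\|u_j\|_{U^2}.
\]
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{plane}}]
It is enough to consider step functions. We first show that, uniformly for $|y|\le2c$,
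\begin{equation}\label{oney}
|\Lambda(W_y)|\lesssim\prod_j[u_j].
\end{equation}
By \eqref{cubes} we may localize to an admissible quadruple. Let $h(x)=x\cdot\omega(y)$ and $\Sigma_k=\{k\le h<k+1\}$, and put
\[
\alpha_k=\|u_1\|_{L^2(\Sigma_k)}\|u_2\|_{L^2(\Sigma_k)},\qquad\alpha'_k=\|u_3\|_{L^2(\Sigma_k)}\|u_4\|_{L^2(\Sigma_k)}.
\]
Then $\sum_k\alpha_k^2\lesssim J_{h,c}(u_1,u_2)$, and similarly for $\alpha'$. By \eqref{k1},
\[
|\Lambda(W_y)|\lesssim\int_0^T\sum_{k,l}\frac{\alpha_k\alpha'_l}{\jb{k-l}^2}\,dt\lesssim\int_0^TJ_{h,c}(u_1,u_2)^{1/2}J_{h,c}(u_3,u_4)^{1/2}\,dt.
\]
By \eqref{speed}, both pairs satisfy \eqref{trans} with $\gamma=|\gamma_0|$. So \eqref{oney} follows from \eqref{v2}.

(a) Suppose that $u_2$ has frequency $\le M\le1/4$. In view of the Fourier support of $W_y$, the value of $\Lambda(W_y)$ is unchanged if $u_1$ is replaced by $1_{\Omega_y}(D)u_1$, where
\[
\Omega_y=\{\xi:\ |\xi_1|\ge1/2,\ |\xi''-\xi_1y|\le2M\}.
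\]
Each $\xi$ belongs to $\Omega_y$ for a set of $y$ of measure $\lesssim M^{n-2}$. Hence
\[
\int[1_{\Omega_y}(D)u_1]^2\,dy\lesssim M^{2\sigma}[u_1]^2.
\]
Since $\Omega_y=-\Omega_y$, the roles of $u_1$ and $u_2$ can be exchanged. If $M>1/4$ we insert no multiplier. Treat $(u_3,u_4)$ in the same way, apply \eqref{oney}, and use the Cauchy--Schwarz inequality in $y$.

(b) By (a) we may assume that $\alpha=(L/K)^{1/2}$ is small. Call a cube $C_3$ \emph{slow} for $y$ if $|\omega(y)\cdot v|\le\alpha K$, where $v=\nabla Q_1(\xi^3)$. For the cubes that meet the support of $\widehat u_3$ we have $|v|\gtrsim K$. Consider
\[
\omega(y)\cdot v=v_1+v''\cdot y+v_nq(y),\qquad|y|\le2c.
\]
If $|v_n|\ge|v|/10$, its second derivative in $y_1$ has size $\gtrsim|v|$. If not, but $|v''|\ge|v|/10$, its derivative in the direction of $v''$ has size $\gtrsim|v|$. In the remaining case the function itself has size $\gtrsim|v|$. So each cube is slow for a set of $y$ of measure $\lesssim\alpha^{1/2}$. If $u_3^y$ denotes the part of $u_3$ in the slow cubes, then $\int[u_3^y]^2dy\lesssim\alpha^{1/2}[u_3]^2$. By \eqref{oney}, this part contributes $\lesssim\alpha^{1/4}\prod_j[u_j]$ to $\Lambda(W)$.

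For an admissible quadruple in which $C_3$ is not slow, we pair the functions differently. By \eqref{k1},
\[
|\Lambda(W_y)|\lesssim\int_0^TJ_{h,c}(u_3,u_1)^{1/2}J_{h,c}(u_4,u_2)^{1/2}\,dt.
\]
Here $|\xi^1|+|\xi^2|+|\xi^4-\xi^3|\lesssim L=\alpha^2K$, so both pairs satisfy \eqref{trans} with $\gamma=\alpha K/2\ge1/(2\alpha)$. By \eqref{v2} and \eqref{cubes}, these quadruples contribute $\lesssim\alpha\prod_j[u_j]$.
\end{proof}

\begin{lemma}[$U^p$ estimate]\label{Up}
Let $p=2+\frac1{32n}$. If all $u_j$ have frequency $\le K$, where $K\ge1$, then
\[
|\Lambda(W)|\lesssim K^{3n}\prod_j\|u_j\|_{U^p}.
\]
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{Up}}]
There are $\lesssim K^{2n}$ admissible quadruples. So it suffices to prove the bound $K^n$ when the $u_j$ are step functions with $[u_j]_p\le1$, localized to one of them. For $R=1,2,4,\dots$ let $W_{[R]}=1_{\{R\le\jb{z}<2R\}}W$. By \eqref{k3}, $\|W_{[R]}\|_{L^1}\lesssim R^{n-1}$, and Lemma \ref{L2} gives
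\begin{equation}\label{R1}
|\Lambda(W_{[R]})|\lesssim R^{n-1}\prod_j[u_j]_4.
\end{equation}
We claim that also
\begin{equation}\label{R2}
|\Lambda(W_{[R]})|\lesssim K^{n-1}R^{-\sigma}\prod_j[u_j].
\end{equation}

For $R=1$ this follows from \eqref{R1}. For $R\ge2$, let $\theta$ be a small multiple of $1/K$. Partition $\{R\le\jb{z}<2R\}\subset\R^{n-1}$ into $\lesssim K^{n-1}$ sets of diameter at most $\theta R$. Fix one of these sets and a point $z_0$ in it. Let $G_0$ be the first order Taylor polynomial of $G$ at $z_0$, and define
\[
h(x)=x_1-G_0(z)-\beta\Big(\frac{z-z_0}{\theta R}\Big)(G(z)-G_0(z)).
\]
Then $h=g$ when $z$ is in our set, so the corresponding part of $W_{[R]}$ is $\lesssim R^{-\sigma}\jb{h}^{-2}$. By \eqref{dg}, $|\nabla h-e|\lesssim\theta$ everywhere, where $e=(1,-\nabla G(z_0))=e_1+O(c)$. Put $d=e\cdot\nabla Q_1(\xi^1-\xi^4)$. Since $|\xi^j|\lesssim K$ and $\theta K$ is small, \eqref{adm} and \eqref{speed} give, at every point,
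\begin{align*}
\nabla h\cdot\nabla Q_1(\xi^1-\xi^4)&=d+O(c),&\nabla h\cdot\nabla Q_1(\xi^1-\xi^3)&=d+2\gamma_0+O(c),\\
\nabla h\cdot\nabla Q_1(\xi^2-\xi^3)&=d+O(c),&\nabla h\cdot\nabla Q_1(\xi^2-\xi^4)&=d-2\gamma_0+O(c).
\end{align*}
If $|d|\ge|\gamma_0|$, the pairs $(u_4,u_1)$ and $(u_3,u_2)$ satisfy \eqref{trans} with $\gamma=|\gamma_0|/2$. If $|d|<|\gamma_0|$, the pairs $(u_3,u_1)$ and $(u_4,u_2)$ do. In either case the Cauchy--Schwarz inequality and \eqref{v2} bound the contribution of our set by $R^{-\sigma}\prod_j[u_j]$. This proves \eqref{R2}.

Now write $u_j=u_j'+u_j''$, where $u_j''$ consists of the steps whose $L^2$ norm is at most $R^{-4n}$. Then
\[
[u_j']\le R^{2n(p-2)}=R^{1/16},\qquad[u_j']_4\le1,\qquad[u_j'']_4\le R^{-n(4-p)}\le R^{-n}.
\]
Use \eqref{R2} for the term with four factors $u_j'$, and \eqref{R1} for the other terms. Since $\sigma\ge1/2$, we obtain $|\Lambda(W_{[R]})|\lesssim K^{n-1}R^{-1/4}+R^{-1}$, which is summable in $R$.
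\end{proof}

\begin{lemma}[$V^2$ estimates]\label{V2}
Let $u_j$ have dyadic frequency $N_j$ and $\|u_j\|_{V^2}\le1$. Put
\[
B_\lambda=\min(\lambda,N_1,N_2)^\sigma\min(\lambda,N_3,N_4)^\sigma,\qquad H_\lambda=\log\big(2+\lambda^{-1}+\max_jN_j\big).
\]
Then
\begin{equation}\label{q1}
|\Lambda(W^0_\lambda)|\lesssim B_\lambda,\qquad|\Lambda(W^\nu_\lambda)|\lesssim H_\lambda^4B_\lambda\quad(\nu\ge1).
\end{equation}
If $N_3\gg\max(N_1,N_2)$ and $\nu\ge1$, then also
\begin{equation}\label{q2}
|\Lambda(W^\nu_\lambda)|\lesssim H_\lambda^4\,\lambda^{2\sigma}\Big(\frac{\max(N_1,N_2)}{N_3}\Big)^{1/8}.
\end{equation}
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{V2}}]
The bound for $W^0_\lambda$ follows from Lemma \ref{L2}, because $m\chi_0$ is bounded. Let $\nu\ge1$ and $N_*=\max_jN_j$. We may assume that $\lambda\lesssim\max(N_1,N_2)$. The substitution $u_j\mapsto\lambda^{-n/2}u_j(t/\lambda^2,x/\lambda)$ preserves the $U^p$ norms and turns $\Lambda(W_\lambda)$ into $\lambda^{2\sigma}\Lambda(W)$. So Lemma \ref{plane} gives \eqref{q1} and \eqref{q2}, without $H_\lambda^4$, for functions in the unit ball of $U^2$. Denote either of these two bounds by $B$. Lemma \ref{Up} gives the bound $\lambda^{2\sigma}(N_*/\lambda)^{3n}$ on the unit ball of $U^p$.

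Split each $u_j$ as in \eqref{split}, keeping its Fourier support. Both parts are bounded in $U^p$. Using the $U^2$ bound for the term with four factors $u_j'$, and the $U^p$ bound for the others, we get
\[
|\Lambda(W_\lambda)|\lesssim H^4B+e^{-H}\lambda^{2\sigma}(N_*/\lambda)^{3n}.
\]
In both cases $B\gtrsim\lambda^{2\sigma}N_*^{-n}$. It remains to take $H=CH_\lambda$ with $C$ large.
\end{proof}

Our last quadrilinear estimate holds at a fixed time. It assumes nothing about the frequencies of $f$ and $f'$, and for this reason it fits the hypothesis of Lemma \ref{lin2}.

\begin{lemma}[Exchange estimate]\label{exchange}
Let $\nu\ge1$ and $0<\mu,\mu'\le\lambda$. If $a,a'\in L^2$ have frequency $\le\mu$ and $\le\mu'$ respectively, then for all $f,f'\in L^2$
\[
\|(W_\lambda*(fa))\,a'f'\|_{L^1}\lesssim\lambda(\mu\mu')^\sigma J_{g,\mu'}(f,a')^{1/2}J_{g,\mu}(f',a)^{1/2}.
\]
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{exchange}}]
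By scaling we take $\lambda=1$. Since $f'$ may be multiplied by any function of modulus one, it is enough to estimate
\[
\Xi=\iint W(x'-x)(fa)(x)(f'a')(x')\,dx\,dx'.
\]
We only use \eqref{k2} and \eqref{k3}, which also hold for $W(-\cdot)$. So by symmetry we may assume that $\mu\le\mu'$.

Tile $\R^n$ by cubes $B$ of side $1/\mu$, and also by cubes $B'$ of side $1/\mu'$. Denote the centers by $x_B$ and $x_{B'}$, and let
\[
w_{B'}(x)=\jb{\mu'g(x-x_{B'})}^{-1},\qquad w_{B,B'}=\jb{\mu g(x_B-x_{B'})}^{-1}.
\]
For $x\in B$ and $x'\in B'$ the Lipschitz bound on $g$ gives
\begin{equation}\label{w}
w_{B'}(x)\sim\jb{\mu'g(x-x')}^{-1}\le\jb{\mu g(x-x')}^{-1}\sim w_{B,B'}.
\end{equation}
We claim that for every $\phi\in L^2(B)$, extended by zero,
\begin{equation}\label{loc}
\|W*\phi\|_{L^2(B')}\lesssim(\mu\mu')^{-1/2}\,w_{B,B'}\,\|w_{B'}\phi\|_{L^2(B)}.
\end{equation}

Let $B_0=\{x\in B:|g(x-x_{B'})|\le2\sqrt n/\mu'\}$. On $B_0$ both weights are comparable to $1$. Moreover, $B$ and $B'$ have lengths $1/\mu$ and $1/\mu'$ in the direction of $x_n$. So \eqref{loc} for $1_{B_0}\phi$ follows from \eqref{k2} and H\"older's inequality in $x_n$.

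If $x\in B\setminus B_0$ and $x'\in B'$, then $|g(x-x')|\ge1/\mu'$. Hence \eqref{k3} with $M=n+3$, together with \eqref{w}, gives
\[
|W(x'-x)|\lesssim(\mu')^n\,w_{B,B'}\,w_{B'}(x)\,\jb{x-x'}^{-\sigma}\jb{g(x-x')}^{-1}.
\]
Integrating first in $x_1$, and then over a cube of side $1/\mu$ in $\R^{n-1}$, we find
\[
\int_B\jb{x-x'}^{-(n-2)}\jb{g(x-x')}^{-2}\,dx\lesssim\mu^{-1}.
\]
The Cauchy--Schwarz inequality now gives \eqref{loc} for $1_{B\setminus B_0}\phi$, with the smaller constant $(\mu')^{n/2}\mu^{-1/2}$. This proves the claim.

Apply \eqref{loc} to $\phi=1_Bfa$, sum over $B$ and $B'$, and use the Cauchy--Schwarz inequality. This yields $|\Xi|^2\lesssim(\mu\mu')^{-1}\Xi_1\Xi_2$, where
\[
\Xi_1=\sum_{B'}\|a'\|_{L^\infty(B')}^2\|w_{B'}f\|_{L^2}^2,\qquad
\Xi_2=\sum_{B,B'}w_{B,B'}^2\|a\|_{L^\infty(B)}^2\|f'\|_{L^2(B')}^2.
\]
Since $a$ has frequency $\le\mu$,
\[
\|a\|_{L^\infty(B)}^2\lesssim\mu^n\int\jb{\mu(x-x_B)}^{-n-3}|a(x)|^2\,dx.
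\]
Therefore, for every $x'$,
\[
\sum_B\frac{\|a\|^2_{L^\infty(B)}}{\jb{\mu g(x'-x_B)}^2}\lesssim\mu^n\int\frac{|a(x)|^2\,dx}{\jb{\mu g(x'-x)}^2}.
\]
It follows that $\Xi_2\lesssim\mu^{n-1}J_{g,\mu}(f',a)$. The same argument gives $\Xi_1\lesssim(\mu')^{n-1}J_{g,\mu'}(f,a')$. Since $n-2=2\sigma$, the lemma follows.
\end{proof}

\section{Trilinear estimates}

Let $N_{\min}\le N_{\med}\le N_{\max}$ be the numbers $N_1,N_2,N_3$ in increasing order.

\begin{lemma}\label{dyadic}
If $u_1,u_2,u_3$ have dyadic frequencies $N_1,N_2,N_3$, then
\[
\|P_N\cI\cN(u_1,u_2,u_3)\|_{Z_N}\lesssim(N_{\min}N_{\med})^{\sigma+\delta}\prod_{j=1}^3\|u_j\|_{Z_{N_j}},
\]
and the left side vanishes unless $N\lesssim N_{\max}$.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{dyadic}}]
The last statement is clear. Normalize $\|u_j\|_{Z_{N_j}}=1$. By \eqref{dec}, $\cN(u_1,u_2,u_3)$ is the sum of the terms
\[
F^\nu_\lambda=(W^\nu_\lambda*(u_1\bar u_2))\,u_3.
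\]
Only $\lambda\lesssim\max(N_1,N_2)$ contribute, and $\lambda\sim\max(N_1,N_2)$ unless $N_1\sim N_2$. Summing over these values, we have
\[
\sum_\lambda\min(\lambda,N_1,N_2)^\sigma\lesssim\min(N_1,N_2)^\sigma.
\]
Also $\min(N_1,N_2)\min(\lambda,N_3)\lesssim N_{\min}N_{\med}$. Inserting $H_\lambda^4$ in the sum costs a factor $\log^4(2N_{\max})$. So Lemma \ref{UV} and \eqref{q1}, with $N_4=N$, give
\begin{align}
\sum_\lambda\|P_N\cI F^0_\lambda\|_{U^2}&\lesssim(N_{\min}N_{\med})^\sigma,\label{d1}\\
\sum_\lambda\|P_N\cI F^\nu_\lambda\|_{U^2}&\lesssim(N_{\min}N_{\med})^\sigma\log^4(2N_{\max})\qquad(\nu\ge1).\label{d2}
\end{align}
Since $\|\cdot\|_{Z_N}\lesssim\|\cdot\|_{U^2}$, the first bound settles $\nu=0$. Let $\nu\ge1$, and fix a sufficiently small constant $c_0>0$.

\textbf{Case 1.} $N_{\med}\ge c_0N_{\max}^{1/(16n)}$. Then $\log^4(2N_{\max})\lesssim N_{\med}^\delta$, and \eqref{d2} suffices.

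In the other two cases $N_{\med}<c_0N_{\max}^{1/(16n)}$, and we may assume that $N\sim N_{\max}$.

\textbf{Case 2.} $N_3=N_{\max}$. Here $\lambda\lesssim N_{\med}$. By Lemma \ref{UV} and \eqref{q2},
\[
\sum_\lambda\|P_N\cI F^\nu_\lambda\|_{U^2}\lesssim N_{\med}^{2\sigma+1/8}N^{-1/8}\log^4(2N)\lesssim N^{-1/16}\log^4(2N)\lesssim1.
\]

\textbf{Case 3.} $N_1=N_{\max}$ or $N_2=N_{\max}$. The term $N^{-\delta}\|\cdot\|_{U^2}$ of the norm is controlled by \eqref{d2}. For the other two terms, note that only a bounded number of scales $\lambda\sim N$ contribute. Fix one of them and let $F=F^\nu_\lambda$.

Assume first that $N_1=N_{\max}$. In adapted coordinates $u_2$ and $u_3$ have frequency $\le\mu\sim N_2$ and $\le\mu'\sim N_3$, and $\mu,\mu'\le c\lambda/2$ because $c_0$ is small. Hence $F=\Pi^+_\lambda F$, and $F$ is unchanged if $u_1$ is replaced by $\Pi^+_\lambda u_1$. Lemma \ref{exchange}, the Cauchy--Schwarz inequality in $t$, and \eqref{XU} give, for every $f\in L^\infty_tL^2_x$,
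\[
\|Ff\|_{L^1_{t,x}}\lesssim(\mu\mu')^\sigma\|u_1\|_X\|u_3\|_{U^2}\Big(\lambda\int_0^TJ_{g,\mu}(f,u_2)\,dt\Big)^{1/2}.
\]
By Lemma \ref{lin2},
\[
\|\cI F\|_{V^2}+\|\cI F\|_X\lesssim(N_2N_3)^\sigma\|u_1\|_X\|u_2\|_{U^2}\|u_3\|_{U^2}\le(N_2N_3)^{\sigma+\delta}.
\]
This is the required bound, since $P_N$ is bounded on $V^2$ and on $X$. If $N_2=N_{\max}$, we argue in the same way with $\overline{\Pi^-_\lambda u_2}$ as the high frequency factor and $u_1,u_3$ as the low frequency factors. The conjugation does not affect $J$.
\end{proof}

\begin{lemma}\label{tri}
For $s'\ge s$, the map $\cI\cN$ extends continuously to $(F^{s'})^3$, and
\[
\|\cI\cN(u_1,u_2,u_3)\|_{F^{s'}}\lesssim\sum_{j=1}^3\|u_j\|_{F^{s'}}\prod_{l\ne j}\|u_l\|_{F^s}.
\]
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{tri}}]
By density we may assume that the $u_j$ have bounded frequency. Since $\sigma+\delta<s$, we have $\sum_MM^{\sigma+\delta}\|P_Mu\|_{Z_M}\lesssim\|u\|_{F^s}$. Apply Lemma \ref{dyadic} and sum over the two lower frequencies. This bounds $N^{s'}\|P_N\cI\cN(u_1,u_2,u_3)\|_{Z_N}$ by a constant times
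\[
\sum_{j=1}^3\ \prod_{l\ne j}\|u_l\|_{F^s}\sum_{M\gtrsim N}\Big(\frac NM\Big)^{s'}M^{s'}\|P_Mu_j\|_{Z_M}.
\]
Since $s'>0$, Young's inequality for sequences completes the proof.
\end{proof}

\section{Proof of Theorem \ref{t1}}

Let $\Phi(u)$ be the right side of \eqref{int}. By Lemmas \ref{lin1} and \ref{tri} there is $C_0$, independent of $T$, such that
\begin{align}
\|\Phi(u)\|_{F^s}&\le C_0\|u_0\|_{H^s}+C_0\|u\|_{F^s}^3,\notag\\
\|\Phi(u)-\Phi(v)\|_{F^s}&\le C_0\big(\|u\|_{F^s}+\|v\|_{F^s}\big)^2\|u-v\|_{F^s}.\label{diff}
\end{align}
For small $\varepsilon$, independent of $T$, the map $\Phi$ is a contraction on the ball of radius $2C_0\|u_0\|_{H^s}$ in $F^s_T$. The norms do not increase under restriction to a smaller interval. So the fixed points for different $T$ agree, and they define a global solution with
\begin{equation}\label{glob}
\sup_{T>0}\|u\|_{F^s_T}\le2C_0\|u_0\|_{H^s}.
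\end{equation}
The Lipschitz bound follows from \eqref{diff}. Iterating \eqref{int} expands $u$ in a series of real-multilinear expressions in $u_0$. The term of degree $2k+1$ is a sum of at most $C^k$ compositions of $k$ copies of $\cI\cN$, so its multilinear norm is at most $C^{k+1}$, uniformly in $T$. This gives analyticity, after $\varepsilon$ is decreased if necessary.

For uniqueness we use that every $w\in F^s_T$ satisfies
\begin{equation}\label{short}
\limsup_{T'\to0}\|w\|_{F^s_{T'}}\lesssim\|w(0)\|_{H^s}.
\end{equation}
Indeed, $P_Nw$ is a limit in $U^2$ of step functions, and a step function is a free solution near $t=0$. So the upper limit of the $U^2$ norm of $P_Nw$ on $[0,T']$ is at most $\|P_Nw(0)\|_{L^2}$. Then \eqref{short} follows from Lemma \ref{lin1} and dominated convergence in $N$.

Let $v\in F^s_T$ be any solution with data $u_0$, and let $[0,t_0]$ be the largest interval on which $v=u$. If $t_0<T$, take $t_0$ as the new initial time. Since $\|u(t_0)\|_{H^s}\lesssim\varepsilon$, \eqref{short} shows that both solutions have norm $\lesssim\varepsilon$ on a short interval beginning at $t_0$. By \eqref{diff} they agree there, which is a contradiction. This proves (a).

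By \eqref{glob}, each $S(-t)P_Nu(t)$ has finite $2$-variation on $[0,\infty)$, and so it converges in $L^2$ as $t\to\infty$. Also $\sum_NN^{2s}\sup_{t\ge0}\|P_Nu(t)\|_{L^2}^2<\infty$. Hence $S(-t)u(t)$ converges in $H^s$. The same holds for negative times, which proves (b).

For (c), consider the iterates $u^{(0)}=0$, $u^{(k+1)}=\Phi(u^{(k)})$. Lemma \ref{tri} gives
\[
\|u^{(k+1)}\|_{F^{s'}}\le C\|u_0\|_{H^{s'}}+C\varepsilon^2\|u^{(k)}\|_{F^{s'}},\qquad C=C(s,s').
\]
If $C\varepsilon^2\le1/2$, then $\|u^{(k)}\|_{F^{s'}}\le2C\|u_0\|_{H^{s'}}$ for all $k$ and $T$. By Fatou's lemma in $N$, the limit $u$ obeys the same bound. In particular $\sum_NP_Nu$ converges in $H^{s'}$ uniformly in time, so $u$ is continuous in $H^{s'}$. \qed

\section{Proof of Theorem \ref{t2}}

A quadratic form that vanishes on the null cone of an indefinite non-degenerate form is a multiple of that form. So in both parts of the theorem we can fix $\omega$ with $Q_2(\omega)=0\ne Q_3(\omega)$; in part (b) we take the given one. Put
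\[
v=\nabla Q_1(\omega)\ne0,\qquad w=\nabla Q_2(\omega)\ne0.
\]
Assume \eqref{cubic}, and let
\[
\mathcal A(f_1,f_2,f_3,f_4)=\int_0^T\!\!\int\cN(Sf_1,Sf_2,Sf_3)\,\overline{Sf_4}\,dx\,dt.
\]
Apply \eqref{cubic} to $z_1f_1+z_2f_2+z_3f_3$ with $|z_j|=1$, and extract the coefficient of $z_1\bar z_2z_3$. By homogeneity we obtain
\begin{equation}\label{pol}
|\mathcal A(f_1,f_2,f_3,f_4)+\mathcal A(f_3,f_2,f_1,f_4)|\lesssim\|f_4\|_{H^{-s}}\prod_{j=1}^3\|f_j\|_{H^s}.
\end{equation}
Take $f,a,a'$ with Fourier transforms in $C_c^\infty$, and choose
\[
f_1=f_4=e^{iN\omega\cdot x}f,\qquad f_2=a,\qquad f_3=a'.
\]
Then
\[
S(t)f_1(x)=e^{i(N\omega\cdot x-N^2tQ_1(\omega))}(S(t)f)(x-Ntv).
\]
We let $N\to\infty$. The right side of \eqref{pol} tends to $\|f\|_{L^2}^2\|a\|_{H^s}\|a'\|_{H^s}$.

By \eqref{dec} and \eqref{k3}, the function $m(D)(Sa'\,\overline{Sa})$ is bounded, and for each $t$ it tends to zero as $|x|\to\infty$. In the second term of \eqref{pol} it is integrated against $|(S(t)f)(x-Ntv)|^2$. So that term tends to zero by dominated convergence.

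In the first term put $t=\tau/N$, and write $f_{N,\tau}=(S(\tau/N)f)(\cdot-\tau v)$. The term becomes
\[
\int_0^{NT}\!\!\int\frac{m(N\omega+D)}N\Big[f_{N,\tau}\,\overline{S(\tau/N)a}\Big]\cdot\Big[\overline{f_{N,\tau}}\,S(\tau/N)a'\Big]\,dx\,d\tau.
\]
The two brackets have Fourier supports in a fixed compact set. Their Schwartz seminorms decay rapidly in $\tau$, uniformly in $N$, and for fixed $\tau$ they converge in the Schwartz class. Since $Q_2(N\omega+\eta)=N(w\cdot\eta+Q_2(\eta)/N)$,
\[
\frac{m(N\omega+\eta)}N\longrightarrow Q_3(\omega)\Big(\pv\frac1{w\cdot\eta}+\kappa(\omega)\delta(w\cdot\eta)\Big)
\]
in the sense of distributions. The last factor equals $\int k(\rho)e^{-i\rho w\cdot\eta}d\rho$, where $k(\rho)=\frac i2\operatorname{sgn}\rho+\frac{\kappa(\omega)}{2\pi}$. Dominated convergence therefore turns \eqref{pol} into
\begin{multline}\label{lim}
\Big|\int_0^\infty\!\!\int_{\R^n}\!\int_\R k(\rho)\,f(x-\tau v)\,\overline{f(x+\rho w-\tau v)}\;\overline{a(x)}\,a'(x+\rho w)\,d\rho\,dx\,d\tau\Big|\\
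\lesssim\|f\|_{L^2}^2\|a\|_{H^s}\|a'\|_{H^s}.
\end{multline}
Both sides are continuous on the Schwartz class, so \eqref{lim} holds for all $f,a,a'\in C_c^\infty$.

The function $k$ takes different constant values on the two half-lines. After replacing $(w,\rho)$ by $(-w,-\rho)$ if necessary, we may assume that its value on $\rho>0$ is not zero. Fix a non-negative, non-zero $\zeta\in C_c^\infty((-1,1))$, and a non-negative $\tilde\zeta\in C_c^\infty(\R)$ equal to $1$ on $[-5,5]$.

\textbf{Case 1.} $v$ and $w$ are parallel. Write $x=x_1w+x'$ with $x'\perp w$, and fix a non-zero $b\in C_c^\infty(\R^{n-1})$. For $L\ge1$ let
\[
a=\zeta(x_1/L)\,b(x'),\qquad a'=\zeta(x_1/L-3)\,b(x'),\qquad f=\tilde\zeta(x_1/L)\,b(x').
\]
Only $\rho>0$ contributes to \eqref{lim}. Rescaling $\tau$, $x_1$ and $\rho$ shows that the left side is a positive constant times $L^3$. The right side is $\lesssim L^2$. This is a contradiction for every $s$, which proves (b), and also (a) in this case.

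\textbf{Case 2.} $v$ and $w$ are linearly independent, and $s\le\sigma$. Write $x=x_1v+x_2w+x'$ with $x'\perp v,w$. For $b,d\in C_c^\infty(\R^{n-2})$ let
\begin{gather*}
a=\zeta(x_1)\zeta(x_2)\,b(x'),\qquad a'=\zeta(x_1)\zeta(x_2-3)\,b(x'),\\
f=\tilde\zeta(x_1)\tilde\zeta(x_2)\,d(x').
\end{gather*}
Again only $\rho>0$ contributes, and \eqref{lim} gives
\[
\int_{\R^{n-2}}|b|^2|d|^2\,dx'\lesssim\|b\|_{H^\sigma}^2\|d\|_{L^2}^2.
\]
Hence $\|b\|_{L^\infty}\lesssim\|b\|_{H^\sigma}$. This is false, since $H^{(n-2)/2}(\R^{n-2})$ does not embed in $L^\infty$. Part (a) is proved. \qed

\end{document}
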